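\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=.5ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Rig}{\mathsf{2}\text{-}\mathsf{Rig}}
\newcommand{\OpdRig}{\Rig^{\mathsf{Opd}}}
\newcommand{\FRig}{\Rig^{\mathsf{Free}}}
\newcommand{\FsetRig}{\Rig^{\mathsf{Free\,on\,set}}}
\newcommand{\FgpdRig}{\Rig^{\mathsf{Free\,on\,gpd}}}
\newcommand{\OpdBim}{\mathsf{Opd}_{\mathsf{Bim}}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\EMK}{\mathsf{EMK}}
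\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\LMod}{\mathsf{LMod}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Operadic 2-rigs as Kleisli objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric 2-rigs, operads, bimodules, Kleisli objects.}
\subjclass[2020]{18M60, 18N10, 18M05}

\begin{abstract}
Anel, Fiore and Gambino proved that operads and their bimodules form a bicategory biequivalent to that of operadic 2-rigs, and that closing the free 2-rigs under Eilenberg--Moore objects yields the operadic ones. We give a short proof of both theorems. It rests on the observation that the universal property of an operadic 2-rig is already that of a Kleisli object, so that no 2-rig of Eilenberg--Moore algebras has to be constructed or computed.
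\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

The Eilenberg--Watts theorem identifies bimodules between rings with cocontinuous functors between module categories. Anel, Fiore and Gambino~\cite{AFG} have established a counterpart for the bicategory $\OpdBim$ of coloured symmetric operads and bimodules, which was constructed by Gambino and Joyal~\cite{GJ}. The role of the module category of an operad $\cP$ is played by
\[
R_\cP=\Psh(\Env(\cP)),
\]
the category of presheaves on its symmetric monoidal envelope. Under Day convolution this is a \emph{2-rig}, that is, a presentable symmetric monoidal category whose tensor product distributes over colimits. The 2-rigs equivalent to some $R_\cP$ are called \emph{operadic}. A precursor of this theorem is Fresse's description of bimodules as algebras in the symmetric monoidal category of right modules~\cite{Fresse}. A higher-categorical version of $R_\cP$, defined as an Eilenberg--Moore object, is studied by Zetto~\cite{Zetto}.

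The proof in~\cite{AFG} has three stages. It first constructs Eilenberg--Moore objects for all monads on 2-rigs, using pseudomonadicity theorems and the presentability of categories of algebras. It then identifies $R_\cP$ with such an object, using Beck's theorem and a coend computation of the hom-sets of $\Env(\cP)$. Finally it applies the theory of Eilenberg--Moore completions from~\cite[Chapter~5]{GJ}. The purpose of this note is to obtain the biequivalence without any of these stages.

\subsection{Main results}

Write $\Rig$ for the 2-category of 2-rigs and $\OpdRig$ for its full sub-2-category of operadic ones. The following statements are Theorems A and B of~\cite{AFG}.

\begin{thmintro}[see Theorem~\ref{thm:A}]\label{intro:A}
There is a biequivalence $\OpdBim\simeq\OpdRig$ which sends an operad $\cP$ to $R_\cP$.
\end{thmintro}

\begin{thmintro}[see Theorem~\ref{thm:B}]\label{intro:B}
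Closing the free 2-rigs under Eilenberg--Moore objects in $\Rig$ gives exactly the operadic 2-rigs. One may start from the 2-rigs free on sets, on groupoids, or on categories.
\end{thmintro}

Both sides of Theorem~\ref{intro:A} are full sub-bicategories of a single bicategory $\Bim(\Rig)$, that of monads and bimodules in $\Rig$: an operad is a monad on a free 2-rig, and any 2-rig carries its identity monad. It is therefore enough to compare objects. Now a right module for the monad $\cP$ with values in a 2-rig $R$ is a $\cP$-algebra in $R$, and so is a morphism $R_\cP\to R$. This says that $R_\cP$ is a Kleisli object of $\cP$, and the Yoneda lemma then makes the two equivalent in $\Bim(\Rig)$. The same reasoning applies to a monad on any operadic 2-rig, which gives Theorem~\ref{intro:B}.

Beyond the standard facts needed to define $\OpdBim$, the proof quotes only the universal properties of $\Env$ and of Day convolution. The completion theorem of~\cite{GJ} appears only afterwards, to restate Theorem~\ref{intro:B} as a universal property.

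The contribution of this note is the route; its ingredients have precedents. Lemma~\ref{lem:morita} is a form of a known property of bicategories of modules~\cite{CKW,GS}, see also~\cite[Sections~5.2 and~5.3]{GJ}. Lemma~\ref{lem:tame} is shared with~\cite[Section~3.3]{AFG}, as is the idea of its proof. Both lemmas are proved below. For monads on 2-rigs that are free on a set, Proposition~\ref{prop:kleisli} comes down to the classical agreement between algebras for an operad and for its monad~\cite{May,Kelly}. In general it is an operadic analogue of the construction of Kleisli objects for monads in profunctors, as recalled in~\cite[Section~2.1]{Hermida}. The further results of~\cite{AFG}, on monads on arbitrary 2-rigs and on enrichment, are neither used nor reproved.

\subsection{Outline of the paper}

Section~\ref{sec:background} recalls bimodules and shows that a monad is equivalent to its Kleisli object. Section~\ref{sec:rigs} checks that $\Bim(\Rig)$ is defined. Section~\ref{sec:operadic} exhibits operadic 2-rigs as Kleisli objects and deduces the two theorems.

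\section{Background}\label{sec:background}

\subsection{Conventions}

Operads are small, coloured, symmetric and valued in sets. Horizontal composition and application of functors are written by juxtaposition. A dot denotes vertical composition, and also composition inside a category. We treat Yoneda embeddings as inclusions. We suppress associativity and unit constraints, as well as the structure isomorphisms of strong monoidal functors.

\subsection{Monads and bimodules}

Let $(X,t)$ be a monad in a 2-category $\cK$, with unit $\eta$ and multiplication $\mu$. A \emph{right $t$-module} is a map $x\colon X\to Z$ with a 2-cell $\rho\colon xt\Rightarrow x$ such that
\[
\rho\cdot x\eta=1_x,\qquad \rho\cdot x\mu=\rho\cdot\rho t .
\]
These form a category $\RMod_t(Z)$. Dually, left $t$-modules $Z\to X$ form a category $\LMod_t(Z)$. A right module $f\colon X\to Y$ exhibits $Y$ as a \emph{Kleisli object} of $t$ if
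\[
f^*\colon\cK(Y,Z)\longrightarrow\RMod_t(Z),\qquad h\longmapsto hf,
\]
is an equivalence for every $Z$. A left module $u\colon Y\to X$ exhibits $Y$ as an \emph{Eilenberg--Moore object} of $t$ if $h\mapsto uh$ is an equivalence $\cK(Z,Y)\to\LMod_t(Z)$ for every $Z$. Both kinds of object are unique up to equivalence.

The 2-category $\cK$ is \emph{tame} if its hom-categories have reflexive coequalisers and composition preserves them in each variable. In that case the monads in $\cK$ are the objects of a bicategory $\Bim(\cK)$~\cite[Chapter~4]{GJ}. A map $(X,p)\to(Y,q)$ is a \emph{bimodule}, namely a map $m\colon X\to Y$ with a right $p$-action and a left $q$-action that commute. The 2-cells are those of $\cK$ which respect both actions. The identity of $(X,p)$ is $p$, and the composite of $m$ with $n\colon(Y,q)\to(Z,r)$ is the coequaliser of the two actions $nqm\rightrightarrows nm$.

An identity monad can only act trivially, so when $q=1$ this composite is just $nm$. In particular, $X\mapsto(X,1)$ identifies $\cK$ with a full sub-bicategory of $\Bim(\cK)$. Also, a full sub-2-category $\cL\subseteq\cK$ is tame, and $\Bim(\cL)$ is a full sub-bicategory of $\Bim(\cK)$.

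\subsection{Kleisli objects in tame 2-categories}

\begin{lem}\label{lem:morita}
Let $\cK$ be tame, and let $f\colon X\to Y$ exhibit $Y$ as a Kleisli object of a monad $(X,t)$. Then $f\colon(X,t)\to(Y,1)$ is an equivalence in $\Bim(\cK)$, and $Y$ is also an Eilenberg--Moore object of $t$.
\end{lem}

\begin{proof}
Let $(Z,q)$ be a monad. Postcomposition with $q$ is a monad on $\cK(Y,Z)$ and on $\RMod_t(Z)$. The equivalence $f^*$ commutes strictly with these two monads, including their units and multiplications. It therefore lifts to an equivalence between their categories of algebras:
\[
\Bim(\cK)\big((Y,1),(Z,q)\big)\longrightarrow\Bim(\cK)\big((X,t),(Z,q)\big),\qquad h\longmapsto hf .
\]
This functor is precomposition with $f$ in $\Bim(\cK)$, so $f$ is an equivalence by the Yoneda lemma.

Let $u\colon(Y,1)\to(X,t)$ be an inverse equivalence. Composing maps $(Z,1)\to(Y,1)$ with $u$ gives an equivalence $\cK(Z,Y)\to\LMod_t(Z)$, $h\mapsto uh$. This is the second claim.
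\end{proof}

\section{The bicategory of 2-rigs}\label{sec:rigs}

\subsection{Symmetric 2-rigs}

The objects of the 2-category $\Rig$ are the locally presentable symmetric monoidal categories whose tensor product is cocontinuous in each variable. Its morphisms are the cocontinuous symmetric strong monoidal functors, and its 2-cells are the monoidal natural transformations.

For a small symmetric monoidal category $M$, Day convolution makes $\Psh(M)$ a 2-rig and the Yoneda embedding symmetric strong monoidal. By a theorem of Im and Kelly~\cite{IK}, for every 2-rig $R$, restriction to $M$ is an equivalence from $\Rig(\Psh(M),R)$ to the category of symmetric strong monoidal functors $M\to R$ and monoidal transformations.

The \emph{free} 2-rig on a small category $C$ is $\Psh(\sS(C))$, where $\sS(C)$ is the free symmetric monoidal category on $C$. The 2-rigs free on sets, groupoids and categories span full sub-2-categories
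\[
\FsetRig\subseteq\FgpdRig\subseteq\FRig\subseteq\Rig .
\]

\subsection{Tameness}

We use the elementary fact that a functor of several variables which preserves reflexive coequalisers in each variable preserves them in all variables simultaneously~\cite[Lemma~0.17]{Johnstone}.

\begin{lem}\label{lem:tame}
Reflexive coequalisers in $\Rig(R,R')$ exist and are computed pointwise. Consequently $\Rig$ is tame.
\end{lem}

\begin{proof}
Let $c\colon h\Rightarrow k$ be the pointwise coequaliser of a reflexive pair $g\rightrightarrows h$ in $\Rig(R,R')$. The functor $k$ is cocontinuous, since colimits commute with colimits. For $n\geq0$ and $W_1,\dots,W_n\in R$, both
\[
\textstyle\bigotimes_i gW_i\rightrightarrows\bigotimes_i hW_i\to\bigotimes_i kW_i
\qquad\text{and}\qquad
g(\bigotimes_iW_i)\rightrightarrows h(\bigotimes_iW_i)\to k(\bigotimes_iW_i)
\]
are coequalisers, and the structure isomorphisms of $g$ and $h$ identify the two parallel pairs. So there are unique isomorphisms $\bigotimes_ikW_i\cong k(\bigotimes_iW_i)$ compatible with $c$. The maps $\bigotimes_ic_{W_i}$ are epimorphisms, so these isomorphisms inherit naturality, coherence and symmetry from those of $h$. For the same reason, a natural transformation $\gamma$ from $k$ to a 2-rig morphism is monoidal whenever $\gamma\cdot c$ is. Hence $c$ is a coequaliser in $\Rig(R,R')$.

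Pointwise coequalisers are preserved by precomposition with any functor and by postcomposition with a cocontinuous one, which gives tameness.
\end{proof}

\section{Operadic 2-rigs}\label{sec:operadic}

\subsection{Operads}

Let $\cP$ be an operad with set of colours $A$. We write $\cP[\ov a;a]$ for its set of operations with inputs $\ov a=(a_1,\dots,a_n)$ and output $a$. A \emph{$\cP$-algebra} $E$ in a symmetric monoidal category $R$ consists of objects $E_a$ and maps $E_\pi\colon\bigotimes_iE_{a_i}\to E_a$, for $\pi\in\cP[\ov a;a]$, respecting permutations, identities and composition. A map of algebras is a family $\alpha_a\colon E_a\to E'_a$ with $\alpha_a\cdot E_\pi=E'_\pi\cdot\bigotimes_i\alpha_{a_i}$ for all $\pi$. We obtain a category $\Alg_\cP(R)$.

The objects of the \emph{envelope} $\Env(\cP)$ are the words in $A$, and the tensor product is concatenation. A morphism $\ov b\to\ov a$ is a function $\phi$ from the positions of $\ov b$ to those of $\ov a$, together with operations $\pi_i\in\cP[(b_j)_{\phi(j)=i};a_i]$. It is thus a symmetry followed by $\pi_1\otimes\dots\otimes\pi_n$. The universal property of the envelope says that restriction to colours and operations is an equivalence from the category of symmetric strong monoidal functors $\Env(\cP)\to R$ to $\Alg_\cP(R)$, see~\cite[Theorem~4.2]{EM} and~\cite[\S5.2]{BKW}.

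Put $R_\cP=\Psh(\Env(\cP))$. Composing the two universal properties gives, for every 2-rig $R$, an equivalence
\begin{equation}\label{eq:U}
\Rig(R_\cP,R)\xrightarrow{\ \simeq\ }\Alg_\cP(R),\qquad x\longmapsto\big((xa)_a,(x\pi)_\pi\big).
\end{equation}
In particular, a 2-cell between morphisms out of $R_\cP$ is determined by its components at the colours.

A small category $C$ is an operad with only unary operations, and then $\Env(C)=\sS(C)$. So $R_C$ is the free 2-rig on $C$, and free 2-rigs are operadic. For sets $A$ and $B$, regarded as discrete categories, \eqref{eq:U} identifies morphisms $R_A\to R_B$ with \emph{symmetric sequences} $\sS(B)^{\mathrm{op}}\times A\to\Set$. Substitution of symmetric sequences is composition of the corresponding morphisms~\cite[Theorems~2.4.4 and~3.2.2]{GJ}. The bicategory of operads and bimodules, which by definition is $\Bim$ of the bicategory of sets and symmetric sequences, may therefore be taken to be
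\[
\OpdBim=\Bim(\FsetRig).
\]
Here maps are oriented as in~\cite{AFG}, which is opposite to~\cite{GJ}. Example~\ref{ex:dictionary} recalls how its objects are read as operads.

\subsection{Monads on operadic 2-rigs}

Let $t$ be a monad on $R_\cP$ in $\Rig$. Since $t$ is a symmetric monoidal monad, its ordinary Kleisli category is symmetric monoidal: the tensor product of maps $V_i\to tW_i$ is $\bigotimes_iV_i\to\bigotimes_itW_i\cong t(\bigotimes_iW_i)$. Let $\cP_t$ be the endomorphism operad of the family of objects $(a)_{a\in A}$ in this category. Explicitly,
\[
\cP_t[\ov a;a]=R_\cP(\ov a,ta),\qquad
\theta(\theta_1,\dots,\theta_n)=\mu_a\cdot t\theta\cdot\textstyle\bigotimes_i\theta_i ,
\]
the identities are the maps $\eta_a$, and permutations act by precomposition with symmetries. There is an operad morphism $\cP\to\cP_t$ given by $\pi\mapsto\pi'=\eta_a\cdot\pi$. The unit laws of $t$ give
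\begin{equation}\label{eq:units}
\theta(\pi_1',\dots,\pi_n')=\theta\cdot\textstyle\bigotimes_i\pi_i,
\qquad
\pi'(\theta_1,\dots,\theta_n)=t\pi\cdot\bigotimes_i\theta_i .
\end{equation}

\begin{ex}\label{ex:dictionary}
When $\cP$ is a set $A$, the passage from a monad $p$ on $R_A$ to the operad $A_p$ is the usual identification of monads in symmetric sequences with operads, see~\cite{Kelly,BD} and~\cite[Example~4.1.4]{GJ}. Indeed, $A_p[\ov a;a]=(pa)(\ov a)$ is the symmetric sequence of $p$, and $p\theta\cdot\bigotimes_i\theta_i$ is the element of the substitution product $pp$ represented by $(\theta;\theta_1,\dots,\theta_n)$. In particular, every operad with colours $A$ is isomorphic to some $A_p$.
\end{ex}

\begin{prop}\label{prop:kleisli}
For every operad $\cP$ and every monad $t$ on $R_\cP$ in $\Rig$, the 2-rig $R_{\cP_t}$ is a Kleisli object of $t$.
\end{prop}

\begin{proof}
We show that right $t$-modules with values in a 2-rig $R$ are equivalent to $\cP_t$-algebras in $R$.

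The presheaf $ta$ is the colimit of the representables mapping to it. So for any morphism $x\colon R_\cP\to R$, the maps
\begin{equation}\label{eq:cocone}
x\theta\colon x\ov a\longrightarrow xta,\qquad \theta\in\cP_t[\ov a;a],
\end{equation}
form a colimit cocone over the category of elements of $ta$. Since $\otimes$ is cocontinuous in each variable, the maps $x(\bigotimes_i\theta_i)$ into $xt\ov a$ are jointly epimorphic, where $\theta_i$ ranges over the operations of $\cP_t$ with output $a_i$. Combining this with \eqref{eq:cocone} for $xt$, the maps $x(t\theta\cdot\bigotimes_i\theta_i)$ into $xtta$ are jointly epimorphic as well.

\smallskip
\emph{From modules to algebras.} Given any 2-cell $\rho\colon xt\Rightarrow x$ in $\Rig$, put
\[
E_a=xa,\qquad E_\theta=\rho_a\cdot x\theta .
\]
This assignment respects permutations, because $x$ is symmetric. Moreover
\begin{align*}
E_{\eta_a}&=(\rho\cdot x\eta)_a,\\
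E_{\theta(\theta_1,\dots,\theta_n)}&=(\rho\cdot x\mu)_a\cdot x(t\theta\cdot\textstyle\bigotimes_i\theta_i),\\
E_\theta\cdot\textstyle\bigotimes_iE_{\theta_i}
&=\rho_a\cdot x\theta\cdot\rho_{\ov a}\cdot x(\textstyle\bigotimes_i\theta_i)
=(\rho\cdot\rho t)_a\cdot x(t\theta\cdot\bigotimes_i\theta_i),
\end{align*}
where the last line uses first that $\rho$ is monoidal and then that it is natural. By joint epimorphy, and because 2-cells are determined at the colours, $E$ is a $\cP_t$-algebra if and only if $(x,\rho)$ is a right module. In that case $E_{\pi'}=x\pi$, so $E$ restricts to the $\cP$-algebra associated with $x$.

\smallskip
\emph{Maps.} Let $(x,\rho)$ and $(y,\tau)$ be modules, with algebras $E$ and $F$. For a 2-cell $\alpha\colon x\Rightarrow y$ we have
\[
\alpha_a\cdot E_\theta=(\alpha\cdot\rho)_a\cdot x\theta,
\qquad
F_\theta\cdot\textstyle\bigotimes_i\alpha_{a_i}=\tau_a\cdot y\theta\cdot\alpha_{\ov a}=(\tau\cdot\alpha t)_a\cdot x\theta .
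\]
So $\alpha$ is a map of modules if and only if $(\alpha_a)_a$ is a map of $\cP_t$-algebras. Every map of $\cP_t$-algebras $E\to F$ is a map of $\cP$-algebras, and so comes from a unique $\alpha$ by \eqref{eq:U}. We thus have a fully faithful functor
\[
\Gamma\colon\RMod_t(R)\longrightarrow\Alg_{\cP_t}(R),\qquad(x,\rho)\longmapsto E .
\]

\smallskip
\emph{From algebras to modules.} Let $E$ be a $\cP_t$-algebra. By \eqref{eq:U}, after replacing $E$ by an isomorphic algebra, there is a morphism $x\colon R_\cP\to R$ with $E_a=xa$ and $E_{\pi'}=x\pi$. We have $E_{\theta\cdot g}=E_\theta\cdot xg$ whenever $g$ is a symmetry. By the first equation of \eqref{eq:units}, the same holds when $g=\bigotimes_i\pi_i$, and hence for every morphism $g$ of $\Env(\cP)$. The maps $E_\theta$ therefore form a cocone, and \eqref{eq:cocone} yields maps $\rho_a\colon xta\to xa$ with $\rho_a\cdot x\theta=E_\theta$. For $\pi\in\cP[\ov a;a]$, the second equation of \eqref{eq:units} gives
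\[
\rho_a\cdot xt\pi\cdot x(\textstyle\bigotimes_i\theta_i)
=E_{\pi'(\theta_1,\dots,\theta_n)}
=E_{\pi'}\cdot\bigotimes_iE_{\theta_i}
=x\pi\cdot(\bigotimes_i\rho_{a_i})\cdot x(\bigotimes_i\theta_i).
\]
Cancelling the jointly epimorphic maps $x(\bigotimes_i\theta_i)$, we see that $(\rho_a)_a$ is a map of $\cP$-algebras. By \eqref{eq:U} it extends to a 2-cell $\rho\colon xt\Rightarrow x$. By the first step, $(x,\rho)$ is a module, and $\Gamma(x,\rho)=E$. Thus $\Gamma$ is an equivalence.

\smallskip
\emph{The universal module.} Let $G$ be the $\cP_t$-algebra in $R_{\cP_t}$ associated by \eqref{eq:U} with the identity morphism. Choose a module $f\colon R_\cP\to R_{\cP_t}$ with $\Gamma(f)\cong G$. For $h\colon R_{\cP_t}\to R$, the definition of $\Gamma$ gives $\Gamma(hf)=h\Gamma(f)\cong hG$, naturally in $h$. So $\Gamma f^*$ is isomorphic to the equivalence \eqref{eq:U} for $\cP_t$, and therefore $f^*$ is an equivalence.
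\end{proof}

\subsection{Operadic bimodules}

The next theorem needs Proposition~\ref{prop:kleisli} only when $\cP$ is a set. In that case every $\pi$ is an identity, and the two checks using \eqref{eq:units} disappear.

\begin{thm}\label{thm:A}
There is a biequivalence $\OpdBim\simeq\OpdRig$ which sends an operad $\cP$ to $R_\cP$.
\end{thm}

\begin{proof}
The bicategory $\Bim(\Rig)$ exists by Lemma~\ref{lem:tame}. It contains $\OpdBim$ as the full sub-bicategory on the monads $(R_A,p)$ with $A$ a set. It contains $\OpdRig$ as the full sub-bicategory on the monads $(R,1)$ with $R$ operadic. Proposition~\ref{prop:kleisli} and Lemma~\ref{lem:morita} give equivalences
\[
(R_A,p)\simeq(R_{A_p},1).
\]
Every operad is isomorphic to some $A_p$, so each object of either sub-bicategory is equivalent to an object of the other. Their inclusions into the full sub-bicategory on the union of their objects are thus fully faithful and essentially surjective, hence biequivalences.
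\end{proof}

\begin{rmk}
Let $f_\cP$ be the equivalence from the monad of $\cP$ to $(R_\cP,1)$, and let $u_\cP$ be an inverse. The biequivalence takes a morphism $h\colon R_\cP\to R_\cQ$ to the bimodule $u_\cQ hf_\cP$. This is the correspondence described in~\cite[Section~4.3]{AFG}. Its compatibility with composition needs no separate verification, because it is obtained from two inclusions.
\end{rmk}

\subsection{Eilenberg--Moore objects}

\begin{thm}\label{thm:B}
Let $\cL$ be a full sub-2-category of $\Rig$ with $\FsetRig\subseteq\cL\subseteq\OpdRig$.
\begin{enumerate}
\item Every monad in $\cL$ has an Eilenberg--Moore object in $\Rig$, which is also a Kleisli object. The 2-rigs arising in this way are exactly the operadic ones.
\item The closure of $\cL$ under Eilenberg--Moore objects in $\Rig$ is $\OpdRig$.
\item There is a biequivalence $\Bim(\cL)\simeq\OpdRig$ whose restriction to $\cL$ is equivalent to the inclusion.
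\end{enumerate}
\end{thm}

\begin{proof}
Up to equivalence, a monad in $\cL$ has the form $(R_\cP,t)$. By Proposition~\ref{prop:kleisli} and Lemma~\ref{lem:morita}, the operadic 2-rig $R_{\cP_t}$ is both its Kleisli object and its Eilenberg--Moore object. By Example~\ref{ex:dictionary}, every operadic 2-rig already arises from a monad in $\FsetRig$. This proves (i).

By (i), the closure of $\cL$ contains $\OpdRig$. By (i) for $\OpdRig$ in place of $\cL$, the latter is closed. This proves (ii).

For (iii), the equivalences $(R_\cP,t)\simeq(R_{\cP_t},1)$ show, as in Theorem~\ref{thm:A}, that the inclusions of $\Bim(\cL)$ and $\OpdRig$ into the full sub-bicategory of $\Bim(\Rig)$ on the union of their objects are biequivalences. These two inclusions agree on $\cL$.
\end{proof}

\begin{rmk}
For a tame $\cL$, the embedding $\cL\to\Bim(\cL)$ is the free completion $\EMK(\cL)$ of $\cL$ under Eilenberg--Moore objects, among tame bicategories and pseudofunctors preserving local reflexive coequalisers~\cite[Theorem~5.4.2]{GJ}. By (iii), the inclusion $\cL\subseteq\OpdRig$ has the same universal property. In the notation of~\cite[Section~4.2]{AFG}, Theorem~\ref{thm:B} therefore gives the equalities
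\[
\OpdRig=\EMK(\FsetRig)=\EMK(\FgpdRig)=\EMK(\FRig)
\]
of full sub-bicategories of $\Rig$. Since $\FRig$ is the bicategory $\mathsf{Cat}_{\mathsf{Sym}}$ of symmetric sequences between small categories, (iii) also gives the remaining biequivalence $\Bim(\mathsf{Cat}_{\mathsf{Sym}})\simeq\OpdRig$ of~\cite[Section~4.3]{AFG}.
\end{rmk}

\begin{rmk}
By \eqref{eq:U}, the free 2-rig on one generator represents the forgetful functor from 2-rigs to categories. Mapping out of it shows that the underlying category of the Eilenberg--Moore object $R_{\cP_t}$ is equivalent to the ordinary category of $t$-algebras. The description of an operadic 2-rig as a category of algebras over a free one, which is an input to the proof in~\cite{AFG}, is thus a consequence of the proof given here.
\end{rmk}

\end{document}
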